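# Extension of sections and deformations of K-equivalent varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove an extension theorem for adjoint line bundles in which positivity is assumed only on a birational model of the special fibre. In exchange, the anticanonical class is required to be nef on the modified locus. We apply this to Wang's conjecture that K-equivalent manifolds have the same local moduli. If $H^2(X,\mathcal O_X)=0$ and $-K_X$ is nef on the exceptional locus of a K-equivalence $X\dashrightarrow X'$, then the reduced Kuranishi spaces of $X$ and $X'$ are isomorphic, and $X$ is unobstructed if and only if $X'$ is. We need neither a common contraction nor a factorization into flops, and we assume nothing about $K_X$ away from the exceptional locus. We also obtain deformation invariance of volume for a class of line bundles that need not be adjoint.

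## 1. Introduction

A birational map $f\colon X\dashrightarrow X'$ of smooth complex projective varieties is a *K-equivalence* if the two canonical divisors have the same pullback to a common resolution. Wang conjectured in [Wan02] that K-equivalent varieties have isomorphic local moduli spaces. For threefold flops this goes back to Kollár and Mori [KM92], and Huybrechts studied the holomorphic symplectic case in [Huy97].

The usual approach is to factor $f$ into flops and to deform them one at a time. Kawamata constructed such a factorization for minimal models [Kaw08]. Deformations of the steps of the minimal model program were studied by de Fernex and Hacon [dFH11] and by Kollár [Kol21], and recently in Kähler families by Hacon, Li and Rao [HLR26]. These methods apply to adjoint divisors. The transform on $X$ of an ample divisor of $X'$ need not be adjoint, so they call for a global hypothesis on $K_X$ or for a suitable contraction. We show that a sign condition along the exceptional locus is enough.

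### 1.1. Summary of results

The main technical result is an extension theorem. We state it here over a curve, and prove a relative version below.

**Theorem** (Theorem 3.1). *Let $\mathcal X$ be a smooth projective family over the local ring of a smooth complex curve, with special fibre $X$. Let $Z\subset X$ be a closed subset of codimension at least two on which $-K_X$ is nef. Let $p\colon Y\to X$ be a projective birational morphism from a smooth variety that is an isomorphism over $X\setminus Z$. Let $\mathcal L$ be a line bundle on $\mathcal X$, and let $G$ be a $p$-exceptional divisor such that $D=p^*(\mathcal L|_X)-G$ is nef and big. Then every element of*
$$H^0(Y,K_Y+D)\subset H^0(X,K_X+\mathcal L|_X)$$
*extends to $\mathcal X$.*

The extension theorems of Siu [Siu98] and Kawamata [Kaw99] start from positivity on the total space. Here $\mathcal L$ is not even assumed to be pseudoeffective on the general fibre, and $Y$ need not deform.

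The proof rests on Siu's observation that extending adjoint sections improves base ideals, at the cost of adding the canonical class. The additional step is Lemma 3.5, which removes the canonical class again and keeps the improvement. This is possible because nefness on a model of $\mathcal X$ can be tested on its special fibre, whose new components all lie over $Z$.

**Theorem** (Theorems 4.2 and 4.6). *Let $f\colon X\dashrightarrow X'$ be a K-equivalence such that $-K_X$ is nef on the exceptional locus of $f$.*

1. *Let $\mathcal X$ be a smooth projective one-parameter deformation of $X$ to which the transform of an ample line bundle of $X'$ extends. Then $f$ extends to a K-equivalence between $\mathcal X$ and a smooth projective deformation of $X'$.*
2. *If $H^2(X,\mathcal O_X)=0$, then the Kuranishi spaces of $X$ and $X'$ have isomorphic reductions and isomorphic tangent spaces. If one of them is smooth, then they are isomorphic.*

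The sign condition holds whenever $-K_X$ is nef, and whenever $K_X$ is numerically trivial on the exceptional locus. The vanishing in (2) holds for all rationally connected varieties.

These results do not prove Wang's conjecture in full. Besides imposing the sign condition, we leave open non-algebraic deformations, and the comparison of nilpotent structures beyond first order.

### 1.2. Conventions

We work over $\mathbb C$ and write line bundles additively. If $\mathcal L$ is a line bundle on $\mathcal X$, then $L$ denotes its restriction to $X$. A *family* is a smooth projective morphism $\mathcal X\to S$ with connected fibres, where $S$ is the spectrum of the local ring of a smooth curve at a closed point.

For a projective scheme over a local base, *curve* means an integral curve in the closed fibre. Bigness and volume refer to the generic fibre.

## 2. Background

### 2.1. Multiplier ideals

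Throughout this subsection and Section 3 we use the following setting. The scheme $\mathcal T$ is the spectrum of a local domain essentially of finite type over $\mathbb C$, with residue field $\mathbb C$. We fix a nonzero prime element $t$ and put $T=V(t)$. We are given a surjective projective morphism $\mathcal X\to\mathcal T$ such that $\mathcal X$ and $X=V(t)\subset\mathcal X$ are regular and irreducible. Write $\mathcal K=K_{\mathcal X}$. Since $X$ is a principal divisor, $\mathcal K|_X=K_X$.

Dividing a nonzero section by a power of $t$ makes it nonzero on $X$. Kodaira's lemma therefore takes the following form. For each big $\mathbb R$-line bundle $\mathcal L$ on $\mathcal X$, there is an effective $\mathbb Q$-divisor $\mathcal E$, not containing $X$, such that $\mathcal L-\mathcal E$ is ample.

The next statement is standard; see [Laz04, §§9.4–9.5].

**Proposition 2.1.** *Let $\mathcal L$ be a line bundle on $\mathcal X$, and let $\mathcal D$ be an effective $\mathbb Q$-divisor, not containing $X$, such that $\mathcal L-\mathcal D$ is ample. Then every section of*
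$$\mathcal O_X(K_X+L)\otimes\mathcal J(X,\mathcal D|_X)$$
*extends to a section of $\mathcal K+\mathcal L$.*

*Proof.* The adjoint ideal $\mathcal I\subset\mathcal O_{\mathcal X}$ of $\mathcal D$ along $X$ fits in an exact sequence
$$0\to t\cdot\mathcal J(\mathcal X,\mathcal D)\to\mathcal I\to\mathcal J(X,\mathcal D|_X)\to0 .$$
After twisting by $\mathcal K+\mathcal L$, the first term has vanishing $H^1$, by Nadel vanishing over the affine base $\mathcal T$. ∎

We also use the transformation rule [Laz04, Theorem 9.2.33]. For a projective birational morphism $p\colon Y\to X$ with $Y$ regular, and an effective $\mathbb Q$-divisor $\Delta$ on $X$, it says that
$$\mathcal J(X,\Delta)=p_*\big(\mathcal J(Y,p^*\Delta)\otimes\mathcal O_Y(K_{Y/X})\big).\tag{2.1}$$

### 2.2. Approximating a ray

Diophantine approximation is a familiar companion of extension theorems; see for example [CL12]. We need the following form of it.

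**Lemma 2.2.** *Let $x\in\mathbb R^N$, and let $\ell$ be a linear form with $\ell(x)=0$. For all $\delta,\lambda_0>0$ there are $y\in\mathbb Z^N$ and $\lambda\ge\lambda_0$ such that $\|y-\lambda x\|<\delta$ and $\ell(y)\le0$.*

*Proof.* Let $W$ be the smallest rational subspace containing $x$. By Kronecker's theorem, the half-line $\{\lambda x:\lambda\ge\lambda_0\}$ has dense image in $W/(W\cap\mathbb Z^N)$. The set of $w\in W$ with $\|w\|<\delta$ and $\ell(w)\ge0$ has nonempty interior in $W$. It therefore contains a point $\lambda x-y$ with $\lambda\ge\lambda_0$ and $y$ integral. ∎

### 2.3. K-equivalences

Let $f\colon X\dashrightarrow X'$ be a birational map of smooth projective varieties, and let $U\subset X$ be the largest open set on which $f$ is an open immersion. We regard $U$ as an open subset of both varieties. Its complements $Z\subset X$ and $Z'\subset X'$ are the *exceptional loci*.

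Resolving the graph of $f$ gives a smooth projective variety $Y$ with morphisms $p\colon Y\to X$ and $q\colon Y\to X'$. Both are isomorphisms over $U$, and $p^{-1}(Z)=q^{-1}(Z')$.

The map $f$ is a K-equivalence if $K_{Y/X}=K_{Y/X'}$. In that case $p$ and $q$ have the same exceptional divisors, so $Z$ and $Z'$ have codimension at least two. Moreover, the identity of $\omega_U$ extends to an isomorphism $p^*\omega_X\cong q^*\omega_{X'}$.

## 3. The extension theorem

In this section we prove the following statement, in the setting of §2.1.

**Theorem 3.1.** *Let $Z\subset X$ be a closed subset of codimension at least two such that $K_X\cdot C\le0$ for every curve $C\subset Z$. Let $p\colon Y\to X$ be a projective birational morphism, with $Y$ regular, that is an isomorphism over $U=X\setminus Z$. Let $\mathcal L$ be a line bundle on $\mathcal X$, and let $G$ be a $p$-exceptional divisor such that $D=p^*L-G$ is nef and big. Then every element of*
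$$H^0(Y,K_Y+D)\subset H^0(U,K_X+L)=H^0(X,K_X+L)$$
*extends to a section of $\mathcal K+\mathcal L$.*

Blowing up $Y$ further over $Z$ does not change $H^0(Y,K_Y+D)$. We may thus assume that $p^{-1}(Z)$ is the support of a reduced divisor $E=\sum_iE_i$. All the $E_i$ are exceptional, so
$$K_{Y/X}\ge E.\tag{3.1}$$

In §3.1 we introduce a cone recording the base ideals of sections on $\mathcal X$. In §3.2 we give ways of producing points of this cone, and in §3.3 we show that it contains every point that is nef on $Y$.

### 3.1. The liftable cone

Fix an ample line bundle $\mathcal A$ on $\mathcal X$. Let $V=\mathbb R^3\oplus\bigoplus_i\mathbb RE_i$, with its evident lattice and any norm. For $y=(a,b,c;G_y)\in V$ put
$$\mathcal L_y=a\mathcal A+b\mathcal L+c\mathcal K,\qquad D_y=p^*L_y-G_y .$$
We name three integral points:
$$\mathbf a=(1,0,0;0),\qquad\mathbf k=(0,0,1;0),\qquad\mathbf e=(0,0,0;K_{Y/X}).$$
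With this notation,
$$D_{y+\mathbf k-\mathbf e}=K_Y+D_y.\tag{3.2}$$

**Definition 3.2.** A rational point $y\in V$ with $G_y\ge0$ is *liftable* if, for some $m\ge1$ with $my$ integral, the base ideal $\mathfrak B\subset\mathcal O_{\mathcal X}$ of $m\mathcal L_y$ satisfies
$$\mathfrak B\cdot\mathcal O_Y\supset\mathcal O_Y(-mG_y).$$
Let $\Lambda\subset V$ be the closure of the set of liftable points. Let $\Gamma\subset V$ be the open convex cone of points $y$ for which $D_y$ is ample.

The condition on $m$ passes to its multiples, and sums of liftable points are liftable. Hence $\Lambda$ is a closed convex cone. It contains each $E_i$. Its interior contains every $y$ such that $\mathcal L_y$ is ample and all coefficients of $G_y$ are positive.

Since $X$ is regular, there is an effective exceptional divisor $G_0$ such that $-G_0$ is $p$-ample. For small $\epsilon>0$, the point
$$y_0=(1,0,0;\epsilon G_0+\epsilon^2E)$$
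therefore lies in $\Gamma$ and in the interior of $\Lambda$.

Let $d$ be the dimension of the generic fibre of $X\to T$. We write $(D_y^d)$ for the intersection number on the generic fibre of $Y\to T$.

**Lemma 3.3.** *If $y\in\Lambda$ and $D_y$ is nef, then $\operatorname{vol}(\mathcal L_y)\ge(D_y^d)$. In particular, $\mathcal L_y$ is big if $D_y$ is nef and big.*

*Proof.* The points $y+\epsilon y_0$ lie in $\Gamma\cap\Lambda$, so $y$ is a limit of liftable points of $\Gamma$. By continuity of volume, we may assume that $y$ is such a point.

Take $m$ and $\mathfrak B$ as in Definition 3.2. Let $\mathcal Y$ be the blow-up of $\mathfrak B$, and let $M$ be the globally generated moving part of $m\mathcal L_y$ on $\mathcal Y$. Localize $\mathcal T$ at the generic point of $T$. The base is now a discrete valuation ring, over which $\mathcal Y$ is flat. If $\widetilde X\subset\mathcal Y$ is the strict transform of $X$, then
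$$m^d\operatorname{vol}(\mathcal L_y)\ge M^d\cdot\mathcal Y_\eta=M^d\cdot\mathcal Y_0\ge M^d\cdot\widetilde X .$$
On a model dominating $Y$ and $\widetilde X$, both $M$ and $mD_y$ are nef, and $M-mD_y$ is effective by liftability. Thus $M^d\cdot\widetilde X\ge m^d(D_y^d)$. ∎

### 3.2. Adding and removing the canonical class

We begin with the usual extension step, allowing a small error.

**Lemma 3.4.** *Let $x\in\Lambda$ be such that $\mathcal L_x$ is big. There is $\delta>0$ with the following property. If $\lambda\ge1$ and $y$ is an integral point with $\|y-\lambda x\|<\delta$, then every element of $H^0(Y,K_Y+D_y)$ extends to a section of $\mathcal K+\mathcal L_y$.*

*Proof.* Choose an effective $\mathbb Q$-divisor $\mathcal E$, not containing $X$, such that $\mathcal L_x-\mathcal E$ is ample. Choose a rational $\theta\in(0,1)$ such that the pair
$$\big(Y,\ \theta(p^*(\mathcal E|_X)+E)\big)$$
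is klt. Finally choose $\delta>0$ such that, whenever $\|w\|<2\delta$, the class $\theta(\mathcal L_x-\mathcal E)+\mathcal L_w$ is ample and $G_w\ge-\theta E$.

Given $y$ and $\lambda$, take a liftable point $z$ within distance $\delta$ of $(\lambda-\theta)x$. Then $w=y-z-\theta x$ has norm less than $2\delta$. Since $G_x\ge0$, we find that
$$\mathcal L_y-\mathcal L_z-\theta\mathcal E\ \text{ is ample},\qquad G_z\le G_y+\theta E.$$

Take $m\ge2$ as in Definition 3.2 for $z$. Let $\mathcal D_m$ be a general member of a finite-dimensional subsystem of $|m\mathcal L_z|$ that generates the base ideal, and put
$$\mathcal D=\tfrac1m\mathcal D_m+\theta\mathcal E .$$
Then $\mathcal L_y-\mathcal D$ is ample.

On a suitable log resolution over $Y$, the pullback of $\mathcal D_m$ is the sum of a fixed part and a smooth transversal moving part. The fixed part is at most the pullback of $mG_z$, and the moving part enters $\mathcal D$ with coefficient $1/m<1$. Therefore
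$$\mathcal J\big(Y,p^*(\mathcal D|_X)\big)\supset\mathcal J\big(Y,G_y+\theta E+\theta p^*(\mathcal E|_X)\big)=\mathcal O_Y(-G_y).$$
By (2.1), $\mathcal J(X,\mathcal D|_X)$ contains $p_*\mathcal O_Y(K_{Y/X}-G_y)$. Proposition 2.1 now applies. ∎

Call an integral point $y$ *full* if $D_y$ is globally generated and every element of $H^0(Y,D_y)\subset H^0(X,L_y)$ extends to $\mathcal X$.

To a full point we attach a model of $\mathcal X$. Lift finitely many sections generating $D_y$ to sections $s_0,\dots,s_N$ of $\mathcal L_y$. Their base ideal $\mathfrak B$ satisfies $\mathfrak B\cdot\mathcal O_Y=\mathcal O_Y(-G_y)$. Let $\mu\colon\mathcal Y\to\mathcal X$ be the blow-up of $\mathfrak B$, write $\mathfrak B\cdot\mathcal O_{\mathcal Y}=\mathcal O_{\mathcal Y}(-\mathcal G)$, and put $M=\mu^*\mathcal L_y-\mathcal G$. This model has the following properties.

- The morphism $\mu$ is an isomorphism over a neighbourhood of $U$.
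- The scheme $\mathcal Y$ is closed in $\mathcal X\times\mathbb P^N$, and $M$ is the pullback of $\mathcal O(1)$. Hence $M$ is globally generated and $M+\mu^*\mathcal A$ is ample.
- The morphism $Y\to\mathcal X$ lifts to $\mathcal Y$, and $M$ pulls back to $D_y$.

The next lemma is the only place in the proof where the sign of $K_X$ is used.

**Lemma 3.5.** *Let $y$ be full and let $j\ge0$ be an integer. If $D_{y-j\mathbf k}$ is nef, then $y-j\mathbf k\in\Lambda$.*

*Proof.* We claim that $M-j\mu^*\mathcal K$ is nef on the closed fibre of $\mathcal Y$. Let $C$ be a curve in that fibre. If $\mu(C)\subset Z$, then $M\cdot C\ge0$ and $\mu^*\mathcal K\cdot C\le0$. Otherwise $C$ meets $U$, so it lies in the image of $Y$, where our class pulls back to the nef class $D_{y-j\mathbf k}$. This proves the claim.

For rational $\epsilon>0$, the class
$$M-j\mu^*\mathcal K+\epsilon(M+\mu^*\mathcal A)=\mu^*\big((1+\epsilon)\mathcal L_y-j\mathcal K+\epsilon\mathcal A\big)-(1+\epsilon)\mathcal G$$
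is thus ample on the closed fibre. As the base is local, it is ample on $\mathcal Y$, so some multiple is globally generated. Since $\mu_*\mathcal O_{\mathcal Y}=\mathcal O_{\mathcal X}$, the generating sections descend to $\mathcal X$. Pulling them back to $Y$ shows that $(1+\epsilon)y-j\mathbf k+\epsilon\mathbf a$ is liftable. Let $\epsilon$ tend to zero. ∎

**Lemma 3.6.** *If $y\in\Gamma$ is full, then $jy-\mathbf a+rE$ is liftable for some positive integers $j$ and $r$.*

*Proof.* Let $\psi\colon\mathcal Y\to\mathcal W$ be the Stein factorization of $\mathcal Y\to\mathbb P^N_{\mathcal T}$. Since $D_y$ is ample, $\psi$ is quasi-finite on $U$. The set $U$ is open in $V(t)\subset\mathcal Y$, so each point of $U$ is isolated in its fibre. Hence $\psi$ is an isomorphism over a neighbourhood of $\psi(U)$.

The line bundle $M$ is the pullback of an ample line bundle on $\mathcal W$. So $\psi_*\mathcal O_{\mathcal Y}(jM-\mu^*\mathcal A)$ is globally generated for large $j$. It follows that the sections of $j\mathcal L_y-\mathcal A$ have no common zero on $U$. The pullback of their base ideal to $Y$ then contains $\mathcal O_Y(-rE)$ for large $r$. As $G_y\ge0$, this proves the lemma. ∎

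### 3.3. Proof of the extension theorem

**Proposition 3.7.** *Every $y\in V$ for which $D_y$ is nef lies in $\Lambda$.*

*Proof.* Such a point is the limit of the points $y+\epsilon y_0\in\Gamma$. It is therefore enough to show that $\Gamma\subset\Lambda$.

Suppose not. Since $\Gamma$ is connected and meets $\Lambda$, it contains a boundary point $x$ of $\Lambda$. Choose a nonzero linear form $\ell$ that is nonnegative on $\Lambda$ and vanishes at $x$. By Lemma 3.3, $\mathcal L_x$ is big. Let $\delta$ be as in Lemma 3.4.

By Lemma 2.2, there are an integral point $y$ and an arbitrarily large $\lambda$ with
$$\|y-\lambda x\|<\delta,\qquad\ell(y)\le0.$$
For large $\lambda$, the divisor $D_z$ is ample and globally generated for each of the four points
$$z=y+\mathbf k-\mathbf e,\quad y-\mathbf e,\quad y-\mathbf k-\mathbf e,\quad y-2\mathbf e .$$
To see this, place $x$ in the interior of a simplicial cone spanned by integral points $v_i$ with $D_{v_i}$ very ample. Each $z$ has the form $z_0+\sum n_iv_i$, where $z_0$ belongs to a fixed finite set and all the integers $n_i$ tend to infinity with $\lambda$.

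By Lemma 3.4 and (3.2), the point $y+\mathbf k-\mathbf e$ is full. Lemma 3.5, with $j=1$ and $j=2$, gives
$$y-\mathbf e\in\Lambda,\qquad y-\mathbf k-\mathbf e\in\Lambda .$$

The first inclusion yields $\ell(\mathbf e)\le\ell(y)\le0$. Since $\ell(E_i)\ge0$ for all $i$, inequality (3.1) forces $\ell(E_i)=0$ for all $i$.

The second inclusion lets us apply Lemmas 3.3 and 3.4 to the integral point $y-\mathbf k-\mathbf e$ itself, with $\lambda=1$. Thus $y-2\mathbf e$ is full. Lemma 3.6 and the vanishing of $\ell$ on the $E_i$ give $j>0$ such that
$$\ell(\mathbf a)\le j\,\ell(y)\le0 .$$
But $\mathbf a+E$ is an interior point of $\Lambda$, so $\ell(\mathbf a)=\ell(\mathbf a+E)>0$. This is a contradiction. ∎

*Proof of Theorem 3.1.* The integral point $x=(0,1,0;G)$ lies in $\Lambda$ by Proposition 3.7. By Lemma 3.3, $\mathcal L$ is big. Apply Lemma 3.4 with $y=x$ and $\lambda=1$. ∎

### 3.4. Invariance of volume

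**Corollary 3.8.** *Let $\mathcal X\to S$ be a family, and let $\mathcal L$ be a line bundle whose restriction $L$ is big. Suppose that the stable base locus $Z$ of $L$ has codimension at least two and that $-K_X$ is nef on $Z$. Then $\mathcal L$ has the same volume on the special and generic fibres.*

*Proof.* For large and divisible $m$, resolve the base ideal of $mL$ by a morphism that is an isomorphism over $X\setminus Z$. Let $D_m$ be the moving part, and put $n=\dim X$. Proposition 3.7 and Lemma 3.3 give $\operatorname{vol}(\mathcal L)\ge(D_m^n)/m^n$. The supremum of the right side is $\operatorname{vol}(L)$, by Fujita approximation [Laz04, §11.4]. The opposite inequality is semicontinuity. ∎

**Example 3.9.** Neither hypothesis on $Z$ can be omitted. On $\mathbb P^1$, deform $\mathcal O(-1)\oplus\mathcal O(1)^{r}$ to $\mathcal O^{2}\oplus\mathcal O(1)^{r-1}$. Let $\mathcal L$ be the tautological quotient line bundle on the resulting family of projective bundles. The stable base locus of $L$ is a section $C$ with $K_X\cdot C=2r-2$.

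For $r=1$ the sign condition holds, but $C$ is a divisor, and the special and generic volumes are $1/2$ and $0$. For $r=2$ the curve $C$ has codimension two, but the sign condition fails, and the volumes are $5/4$ and $1$.

## 4. Deformations of K-equivalences

We now return to smooth projective varieties and to the notation of §2.3. We first deform $f$ in one-parameter families, and then compare the versal deformations.

**Definition 4.1.** Let $T$ be a normal projective variety, and let $\pi\colon X\to T$ and $\pi'\colon X'\to T$ be morphisms with $\pi=\pi'\circ f$ and $\pi_*\mathcal O_X=\mathcal O_T$. We call $f$ *seminegative over $T$* if $K_X\cdot C\le0$ for every curve $C\subset Z$ contracted by $\pi$.

When $T$ is a point, this says that $-K_X$ is nef on $Z$. For a K-equivalence the condition is symmetric in $X$ and $X'$. Indeed, a curve in $Z'$ contracted by $\pi'$ is dominated by a curve in $p^{-1}(Z)$ that is contracted in $T$, and $p^*K_X=q^*K_{X'}$.

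### 4.1. One-parameter families

**Theorem 4.2.** *Let $f\colon X\dashrightarrow X'$ be an isomorphism in codimension one that is seminegative over $T$. Let $\mathcal X\to S$ be a family with special fibre $X$. Assume that:*

1. *$\pi$ extends to an $S$-morphism $\Pi\colon\mathcal X\to\mathcal T$, where $\mathcal T$ is flat and projective over $S$ with special fibre $T$;*
2. *the transform $H$ of some ample line bundle $H'$ on $X'$ extends to a line bundle $\mathcal H$ on $\mathcal X$.*

*Then there are a family $\mathcal X'\to S$ with special fibre $X'$ and a birational map $\mathcal X\dashrightarrow\mathcal X'$ that extends $f$ and is an isomorphism near $U$. If $f$ is a K-equivalence, then so is this extension.*

*Proof.* For large $m$, the divisor $D=q^*(mH'-K_{X'})$ is nef and big over $T$. It has the form $p^*(mH-K_X)-G$ with $G$ exceptional, and
$$(\pi p)_*\mathcal O_Y(K_Y+D)=\pi'_*\mathcal O_{X'}(mH')=\pi_*\mathcal O_X(mH).$$
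Apply Theorem 3.1 to $m\mathcal H-\mathcal K$ over the local ring of each closed point of $\mathcal T$, with $t$ a uniformizer of $S$. We find that $\Pi_*\mathcal O(m\mathcal H)\to\pi_*\mathcal O(mH)$ is surjective for all large $m$.

Put $\mathcal R=\bigoplus_{j\ge0}\Pi_*\mathcal O(jm\mathcal H)$. This algebra is flat over $S$, and
$$\mathcal R/t\mathcal R=\bigoplus_{j\ge0}\pi'_*\mathcal O_{X'}(jmH').$$
For large $m$ the right side is generated in degree one. By Nakayama's lemma, so is $\mathcal R$. Thus $\mathcal X'=\operatorname{Proj}_{\mathcal T}\mathcal R$ is flat and projective over $S$ with special fibre $X'$, and hence it is smooth over $S$.

The natural map $\mathcal X\dashrightarrow\mathcal X'$ is birational, because $\mathcal H$ is big over $\mathcal T$. It is defined along $U$ and restricts there to $f$. By Zariski's main theorem, it is an open immersion on a neighbourhood $\mathcal U$ of $U$.

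Now suppose that $f$ is a K-equivalence. Every component of $\mathcal X\setminus\mathcal U$ meets the special fibre, and it does so inside $Z$. Hence $\mathcal X\setminus\mathcal U$ has codimension at least two, and the same holds in $\mathcal X'$.

Let $\mathcal Y$ be a resolution of the graph that is an isomorphism over $\mathcal U$, with projections $\Phi$ and $\Phi'$. The divisor
$$\Delta=K_{\mathcal Y/\mathcal X'}-K_{\mathcal Y/\mathcal X}\sim\Phi^*K_{\mathcal X}-\Phi'^*K_{\mathcal X'}$$
is exceptional for both projections. A curve in a closed fibre of $\Phi'$ maps into $Z$ and is contracted in $T$, so $\Delta$ has nonpositive degree on it. Thus $-\Delta$ is $\Phi'$-nef, and the negativity lemma [KM98, Lemma 3.39] gives $\Delta\ge0$. Since $f^{-1}$ is also seminegative, the same argument gives $\Delta\le0$. ∎

**Remark 4.3.** Assumption (1) is empty when $T$ is a point. It also holds if $R^1\pi_*\mathcal O_X=0$ and all line bundles on $X$ extend to $\mathcal X$. In that case, let $P$ be the pullback of a sufficiently ample line bundle on $T$, and let $\mathcal P$ be an extension. Then $H^1(X,jP)=0$ for $j\ge1$, so all sections of $jP$ extend. We may take $\mathcal T=\operatorname{Proj}\bigoplus_jH^0(\mathcal X,j\mathcal P)$.

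### 4.2. The common deformation space

In this subsection $f$ is an arbitrary K-equivalence. Write $\operatorname{Def}_X$ for the functor of isomorphism classes of deformations of $X$ over local Artin $\mathbb C$-algebras. Let $R$ and $R'$ be the completed local rings of the Kuranishi spaces of $X$ and $X'$. They are hulls of $\operatorname{Def}_X$ and $\operatorname{Def}_{X'}$.

If $X_A$ is a deformation and $\iota\colon U\to X$ is the inclusion, then $\mathcal O_{X_A}=\iota_*\mathcal O_{U_A}$. Consequently $\operatorname{Def}_X$ and $\operatorname{Def}_{X'}$ are subfunctors of $\operatorname{Def}_U$. We denote their intersection by $\operatorname{Def}_f$.

**Lemma 4.4.** *There is an ideal $I\subset R$ such that the deformation induced by $R\to A$ lies in $\operatorname{Def}_f(A)$ if and only if $I$ maps to zero. If $I'\subset R'$ is the corresponding ideal for $X'$, then $R/I\cong R'/I'$.*

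*Proof.* Let $U_A$ be a deformation of $U$, and let $W\subset X'$ be an affine open set. A finite Čech complex of $\mathcal O_{U_A}$ on $W\cap U$ consists of flat, hence free, $A$-modules. After splitting off a contractible summand, we obtain a complex $F^0\to F^1\to\cdots$ of free modules whose differentials vanish modulo the maximal ideal. In particular,
$$F^0\otimes_A\mathbb C=H^0(W\cap U,\mathcal O)=\mathcal O(W).$$

Let $A\to B$ be a homomorphism of local Artin algebras. By Nakayama's lemma for nilpotent ideals, all functions on $W$ lift to $W\cap U_B$ exactly when $F^0\otimes B\to F^1\otimes B$ is zero. In that case the ring of functions is $F^0\otimes B$, and its spectrum is a flat deformation of $W$ extending $W\cap U_B$. Conversely, if such an extension exists, then all functions lift.

Extensions are unique, so they glue. Thus $U_B$ extends to $X'$ exactly when the matrix entries of these differentials, for a finite affine cover of $X'$, vanish in $B$. Apply this to the Artin quotients of $R$ and pass to the limit to obtain $I$.

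The morphism $\operatorname{Spf}(R/I)\to\operatorname{Def}_f$ is a base change of $\operatorname{Spf}R\to\operatorname{Def}_X$. It is therefore smooth and bijective on tangent spaces, so $R/I$ is a hull of $\operatorname{Def}_f$. The same is true of $R'/I'$, and any two hulls are isomorphic [Sch68, Proposition 2.9]. ∎

**Lemma 4.5.** *The subspaces $H^1(X,T_X)$ and $H^1(X',T_{X'})$ of $H^1(U,T_U)$ coincide.*

*Proof.* Let $n=\dim X$, so that $T_X=\Omega_X^{n-1}\otimes\omega_X^{-1}$. Grothendieck duality turns $\Omega^1_{X'}\to Rq_*\Omega^1_Y$ into a trace map $Rq_*\Omega_Y^{n-1}\to\Omega_{X'}^{n-1}$. Since $p^*\omega_X\cong q^*\omega_{X'}$, pullback followed by trace gives a map
$$H^1(X,T_X)\to H^1(Y,\Omega_Y^{n-1}\otimes q^*\omega_{X'}^{-1})\to H^1(X',T_{X'}).$$
Over $U$, each step is induced by the identity. This proves one inclusion, and the other follows by symmetry. ∎

### 4.3. Kuranishi spaces

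**Theorem 4.6.** *Let $f\colon X\dashrightarrow X'$ be a K-equivalence with $H^2(X,\mathcal O_X)=0$. Suppose that $f$ is seminegative over $T$, where either $T$ is a point or $R^1\pi_*\mathcal O_X=0$. Then the ideals $I$ and $I'$ are nilpotent. The Kuranishi spaces of $X$ and $X'$ have isomorphic reductions and isomorphic tangent spaces. If one of them is smooth, then so is the other, and $\operatorname{Def}_X=\operatorname{Def}_{X'}$ inside $\operatorname{Def}_U$.*

*Proof.* Suppose that $g\in I$ is not nilpotent. Choose a prime $\mathfrak p\subset R$ with $g\notin\mathfrak p$ and $\dim R/\mathfrak p=1$. Normalizing $R/\mathfrak p$ gives a local homomorphism $\gamma\colon R\to\mathbb C[[t]]$ and an integer $k$ such that $\gamma(g)\not\equiv0\pmod{t^k}$.

Since $H^2(X,\mathcal O_X)=0$, every line bundle extends to the formal deformation induced by $\gamma$. This deformation is therefore algebraizable as a smooth projective $\mathbb C[[t]]$-scheme. It carries an extension of $H$ and, by the argument of Remark 4.3, an extension of $\pi$.

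These data are defined over a finitely generated subalgebra of $\mathbb C[[t]]$. By Greenberg's theorem [Gre66], the inclusion of that subalgebra agrees modulo $t^k$ with a homomorphism to the henselization of $\mathbb C[t]_{(t)}$. We obtain a family over the local ring of a smooth curve that satisfies the assumptions of Theorem 4.2 and agrees with our deformation modulo $t^k$.

By that theorem, the deformation modulo $t^k$ lies in $\operatorname{Def}_f$. Lemma 4.4 then gives $\gamma(g)\equiv0\pmod{t^k}$, a contradiction. Thus $I$ is nilpotent.

The hypotheses are symmetric, because $Rp_*\mathcal O_Y=\mathcal O_X$ and $Rq_*\mathcal O_Y=\mathcal O_{X'}$. So $I'$ is nilpotent as well, and
$$R_{\rm red}=(R/I)_{\rm red}\cong(R'/I')_{\rm red}=R'_{\rm red}.$$
Reduction commutes with completion for analytic local rings, and formally isomorphic analytic germs are isomorphic [Art68]. This proves the assertion about reductions. The assertion about tangent spaces is Lemma 4.5.

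The rings $R$ and $R'$ now have the same dimension and the same embedding dimension. If one of them is regular, then both are, and $I=I'=0$. ∎

**Corollary 4.7.** *Let $X\dashrightarrow X'$ be a K-equivalence of smooth projective rationally connected varieties such that $-K_X$ is nef on the exceptional locus. Then $X$ and $X'$ have isomorphic reduced Kuranishi spaces, and $X$ is unobstructed if and only if $X'$ is.* ∎

Example 3.9 shows that the extension results of Section 3 need the sign condition. The construction of $\mathcal X'$ in Theorem 4.2 did not use K-equivalence, so the following remains possible.

**Question 4.8.** Does Theorem 4.2 hold for all K-equivalences, with no assumption of seminegativity?
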